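\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rem}{\medskip\noindent {\it Remark. }}

\begin{document}

\title[Isomorphisms and ranges of smooth functions]
{On isomorphisms and ranges of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mr\v{c}un and Grabowski proved that every isomorphism between the
algebras of smooth functions on two Hausdorff manifolds comes from a
diffeomorphism, with no countability assumption. We give a proof
which uses no ideals, multiplicative functionals or sequences, but
only that an isomorphism is a linear bijection preserving the range
of each function. The same proof covers functions with compact support.
\end{abstract}

\maketitle

In this note a manifold is a finite-dimensional smooth Hausdorff
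manifold. It need not be connected, paracompact or second-countable,
and dimension $0$ is allowed. For $\FF=\RR$ or $\CC$, we write
$C^{\infty}(M,\FF)$ for the $\FF$-algebra of smooth functions
$M\to\FF$, and $C^{\infty}_{c}(M,\FF)$ for the subalgebra of
compactly supported ones.

Our purpose is to give a simpler proof of the following theorem of
Mr\v{c}un \cite{Mrcun} and Grabowski \cite{Grabowski}, which settled
a question of Weinstein.

\begin{theorem} \label{theo1}
Let $M$ and $N$ be manifolds and let
$T\colon C^{\infty}(N,\FF)\to C^{\infty}(M,\FF)$ be an isomorphism
of $\FF$-algebras. Then there is exactly one diffeomorphism
$\tau\colon M\to N$ such that $T(g)=g\circ\tau$ for all $g$.
\end{theorem}

As the first remark at the end shows, the proof also yields
Mr\v{c}un's companion result \cite[Theorem 2]{Mrcun}.

\begin{theorem} \label{theo2}
The same conclusion holds for every isomorphism of $\FF$-algebras
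$T\colon C^{\infty}_{c}(N,\FF)\to C^{\infty}_{c}(M,\FF)$.
\end{theorem}

One may read `of class $C^{r}$' for `smooth' in all statements and
proofs, for any $r\geq 0$. For $r=0$ the map $\tau$ is a homeomorphism.

The earlier proofs rest on an algebraic description of the points of
a manifold. The classical description, by maximal ideals, goes back
to Gelfand and Kolmogoroff \cite{GK}, and Pursell \cite{Pursell} gave
one for manifolds with a locally finite atlas. For general manifolds,
Mr\v{c}un uses sequences of functions with shrinking supports. The
simplest proof known to us is Grabowski's. He calls an ideal of
codimension one distinguished if one of its elements lies in no other
such ideal. He shows that these are exactly the ideals of points, and
that their Stone topology is the topology of the manifold. An
isomorphism thus gives a bijection of points, which is shown in turn
to induce the isomorphism, to be a homeomorphism, and to be smooth.

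We do not describe the points or the topology algebraically. The
identity $T(g)(x)=g(\tau(x))$ is read off from one value of one
function $b+iT(g)$, and smoothness from a formula for $\tau$ in
coordinates, with no separate proof of continuity. We keep two
ingredients of \cite{Grabowski}: a function which singles out a
point, and the invertibility of functions without zeros. The function
$b+iT(g)$ replaces the sum of squares used there. Being linear in the
pair $(b,g)$, it allows us to forget multiplication once we know that
ranges are preserved. The idea of working with ranges, that is, with
spectra, is familiar from the Gleason--Kahane--\.{Z}elazko theorem
\cite{Gleason,KZ}, and functions peaking at a point are a standard
tool in the related preserver problems; see e.g.\ \cite{Molnar}.
None of these results is used below.

A {\em peak function} at a point $x$ of a manifold $M$ is a smooth
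real function $b$ on $M$, with compact support in the domain of a
chart, such that
$$ b^{-1}(1)=\{x\}\;. $$
The usual bump function is one. Namely, take a chart $\phi$ from a
neighbourhood of $x$ onto $\RR^{m}$ with $\phi(x)=0$, put
$b=\exp\bigl(-|\phi|^{2}/(1-|\phi|^{2})\bigr)$ where $|\phi|<1$, and
put $b=0$ elsewhere. This is smooth on all of $M$, since the compact
set $\{|\phi|\leq 1\}$ is closed in the Hausdorff space $M$.
In particular, peak functions separate points.

\begin{lemma} \label{lem3}
Let $T\colon C^{\infty}(N,\CC)\to C^{\infty}(M,\CC)$ be an
isomorphism of $\CC$-algebras. For each $x\in M$ there is a point
$y\in N$ such that $T(g)(x)=g(y)$ for all $g$.
\end{lemma}

\begin{proof}
A number $\lambda$ is a value of $g$ precisely when $g-\lambda 1$ is
not invertible. Hence, for every $g$,
\begin{equation} \label{eq1}
\text{$g$ and $T(g)$ take the same values.}
\end{equation}
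In particular, $g$ is real if and only if $T(g)$ is real.

Let $b=T(a)$ be a peak function at $x$. By \eqref{eq1} there is a
point $y\in N$ with $a(y)=1$. Let $g$ be any real smooth function on
$N$. The function $a+ig$ takes the value $1+ig(y)$, and therefore so
does its image $b+iT(g)$. The real part of the latter is $b$, which
equals $1$ only at $x$. So this value is taken at $x$, and
$T(g)(x)=g(y)$. By linearity the same holds for complex $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
If $\FF=\RR$, extend $T$ to an isomorphism of the complex algebras by
$T(g+ih)=T(g)+iT(h)$. In either case, Lemma \ref{lem3} for $T$ and
$T^{-1}$ gives maps $\tau\colon M\to N$ and $\sigma\colon N\to M$ with
$$ T(g)=g\circ\tau\;,\qquad T^{-1}(f)=f\circ\sigma $$
for all $g$ and $f$. Thus $g=g\circ\tau\circ\sigma$ and
$f=f\circ\sigma\circ\tau$. Since peak functions separate points,
$\tau$ is unique and $\sigma$ is its inverse.

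Given $x\in M$, let $c$ be a peak function at $\tau(x)$, supported in
the domain $V$ of a chart $(\psi_{1},\ldots,\psi_{n})$. Each
$c\psi_{j}$, extended by zero, is smooth on $N$. The set $W$ on which
the smooth function $T(c)=c\circ\tau$ is non-zero is an open
neighbourhood of $x$ with $\tau(W)\subset V$, and on $W$ we have
$$ \psi_{j}\circ\tau=\frac{T(c\psi_{j})}{T(c)}\;,
   \qquad j=1,\ldots,n\;. $$
Hence $\tau$ is smooth. By symmetry, so is $\sigma$.
\end{proof}

\Rem
To prove Theorem \ref{theo2}, use the usual description of the
spectrum in an algebra without unit: a function
$g\in C^{\infty}_{c}(N,\CC)$ omits a value $\lambda\neq 0$ if and
only if
$$ gh-\lambda h=g \qquad\text{for some } h\in C^{\infty}_{c}(N,\CC)\;. $$
Indeed, if $g$ omits $\lambda$ we can take $h=g/(g-\lambda)$, while
at a point where $g=\lambda$ the equation would read $0=\lambda$.
So \eqref{eq1} holds for non-zero values. We applied it only to
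non-real values and to the values $1$ and $1+ig(y)$, none of which is
zero. As peak functions and the functions $c\psi_{j}$ have compact
support, the rest of the argument is unchanged.

\Rem
Multiplicativity of $T$ was used only to obtain \eqref{eq1}. Suppose
instead that $T\colon C^{\infty}(N,\CC)\to C^{\infty}(M,\CC)$ is a
$\CC$-linear bijection such that $T(g)$ has a zero exactly when $g$
does. Then $g\mapsto T(g)/T(1)$ is another such bijection. It
preserves constants and hence satisfies \eqref{eq1}. The proof above
therefore gives $T(g)=T(1)\cdot(g\circ\tau)$ for a unique
diffeomorphism $\tau$. For the corresponding result on continuous
functions see Li and Wong \cite{LiWong}, and for related results on
smooth functions on open subsets of Euclidean spaces see Leung and
Tang \cite{LeungTang}.

\begin{thebibliography}{9}

\bibitem{GK}
I. Gelfand and A. Kolmogoroff,
{\em On rings of continuous functions on topological spaces},
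C. R. (Doklady) Acad. Sci. URSS {\bf 22} (1939), 11--15.

\bibitem{Gleason}
A. M. Gleason,
{\em A characterization of maximal ideals},
J. Analyse Math. {\bf 19} (1967), 171--172.

\bibitem{Grabowski}
J. Grabowski,
{\em Isomorphisms of algebras of smooth functions revisited},
Arch. Math. (Basel) {\bf 85} (2005), 190--196; arXiv:math/0310295.

\bibitem{KZ}
J.-P. Kahane and W. \.{Z}elazko,
{\em A characterization of maximal ideals in commutative Banach algebras},
Studia Math. {\bf 29} (1968), 339--343.

\bibitem{LeungTang}
D. H. Leung and W.-K. Tang,
{\em Banach--Stone theorems for maps preserving common zeros},
arXiv:0906.0219.

\bibitem{LiWong}
L. Li and N.-C. Wong,
{\em Kaplansky theorem for completely regular spaces},
Proc. Amer. Math. Soc. {\bf 142} (2014), 1381--1389.

\bibitem{Molnar}
L. Moln\'{a}r,
{\em Some characterizations of the automorphisms of $B(H)$ and $C(X)$},
Proc. Amer. Math. Soc. {\bf 130} (2002), 111--120.

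\bibitem{Mrcun}
J. Mr\v{c}un,
{\em On isomorphisms of algebras of smooth functions},
Proc. Amer. Math. Soc. {\bf 133} (2005), 3109--3113; arXiv:math/0309179.

\bibitem{Pursell}
L. E. Pursell,
{\em An algebraic characterization of fixed ideals in certain function rings},
Pacific J. Math. {\bf 5} (1955), 963--969.

\end{thebibliography}

\end{document}
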